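\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}{Claim}[Theorem]
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\adeg}{\widehat{\operatorname{deg}}}
\newcommand{\zeros}{\operatorname{div}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

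\title[Abelian varieties of bounded modular height]{The number of abelian varieties\\ of bounded modular height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a finitely generated transcendental extension of $\QQ$, polarized by a transcendence basis. We give an asymptotic formula for the logarithm of the number of $g$-dimensional abelian varieties over $K$ of bounded Faltings--Moriwaki height. The answer does not depend on $g$. For an arbitrary strictly fine polarization we obtain the order of growth, with constants independent of $g$.
\end{abstract}

\maketitle

\section*{Introduction}

Moriwaki \cite{Mo} extended Faltings' modular height to abelian varieties over a finitely generated field $K$ of characteristic zero. His height $h^{\overline B}_{\rm Fal}$ depends on a generically smooth polarization $\overline B=(B;\overline H_1,\dots,\overline H_d)$, where $d$ is the transcendence degree of $K$. Let $N_g(c)$ be the number of $K$-isomorphism classes of $g$-dimensional abelian varieties $A$ over $K$ with $h^{\overline B}_{\rm Fal}(A)\le c$. His main theorem says that $N_g(c)$ is finite if $\overline B$ is strictly fine, for instance if the $\overline H_i$ are big. We determine how fast $N_g(c)$ grows when $d\ge1$.

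Choose a transcendence basis $t_1,\dots,t_d$ of $K$ and put $e=[K:\QQ(t_1,\dots,t_d)]$. Let $B$ be a normal, projective, generically smooth model of $K$ on which the $t_i$ define a morphism $\pi:B\to(\PP^1_\ZZ)^d$. Let $\overline W_i$ be the pull-back by $t_i$ of $\OO(1)$ with the metric $\Vert X_0\Vert=|X_0|/\max(|X_0|,|X_1|)$, and let $\overline H_i$ be $\overline W_i$ with its metric multiplied by $\exp(-1)$. We call this the \emph{standard polarization}. Its metrics are uniform limits of nef $C^\infty$ metrics. It measures an integral polynomial by the sum of its partial degrees and its logarithmic Mahler measure. Our main result is the following (cf.\ Theorem~\ref{thm:main}).

\medskip
\begin{quotation}
If $d\ge1$, then for the standard polarization and every $g\ge1$,
\[
\log N_g(c)\sim\frac{4^{d+1}+6^{d+1}}{e^d}\Bigl(\frac{c}{d+1}\Bigr)^{d+1}\qquad(c\to\infty).
\]
\end{quotation}

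\medskip\noindent
For example, $N_g(c)=\exp((13+o(1))c^2)$ over $\QQ(t)$ in every dimension. No condition is imposed on the polarizations or the reduction of the abelian varieties. Those with no elliptic factor over $\overline K$ are exponentially rare: for them an upper bound holds with $16\cdot3^d$ in place of $4^{d+1}+6^{d+1}$ (Theorem~\ref{thm:g0}). Under the hypothesis of Moriwaki's theorem we deduce that $\log N_g(c)$ has order exactly $c^{d+1}$, with asymptotic constants independent of $g$ (Corollary~\ref{cor:fine}).

The lower bound comes from Weierstrass equations. For the upper bound we attach to $A$ its moduli point and an equation of its divisor of bad reduction. A degeneration argument shows that these are almost determined by a small number of jets (\S3). An arithmetic argument shows that the jets of the equation almost determine those of the moduli point (\S4).

Moriwaki \cite{Mocycle} proved upper bounds of order $c^{d+1}$ for the logarithm of the number of divisors and points of height at most $c$. He applied them to $\overline K$-isomorphism classes of abelian varieties with a polarization of fixed degree in \cite[Corollary 4.2]{Mo}, where the bound should be read as a bound for the logarithm. Ikoma \cite{Ik} studied this height in isogeny classes of elliptic curves. Hortsch \cite{Ho} counted elliptic curves over $\QQ$ by Faltings height, and Han and Park \cite{HP} counted certain abelian surfaces over $\mathbb F_q(t)$. Our degeneration argument is a form of Mori's bend and break, in the logarithmic setting of Keel and McKernan \cite{KM}. The use of theta constants in \S2 follows the lower bound for the Faltings height due to Wagener and to de Jong and Shokrieh \cite{dJS}.

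\section{Preliminaries}

Throughout, $d\ge1$ and $n=d+1$. We let $k\subset\CC$ be the algebraic closure of $\QQ$ in $K$. In geometric arguments, $B_\QQ$ is regarded as a variety over $k$.

\subsection{Standard heights}
For a metrized sheaf $\overline L$ of rank one on $B$, put
\[
h_0(\overline L)=\frac1e\adeg(\overline W_1\cdots\overline W_d\cdot\overline L),\qquad
h_i(\overline L)=\frac1e\deg_\QQ\Bigl(L_\QQ\cdot\prod_{j\ne i}W_{j,\QQ}\Bigr)\quad(1\le i\le d),
\]
and $h=h_0+\dots+h_d$. The height for the standard polarization is $eh$. Heights of divisors and of points of projective space are defined in the same way. If $\pi_*D$ is defined by the integral polynomial $P_D$, then
\[
eh_0(D)=\log M(P_D),\qquad eh_i(D)=\deg_{t_i}P_D,
\]
where $M$ is the Mahler measure. With this normalization the heights extend to $\overline K$. The coordinates of an element of height $O(T)$ in a fixed basis of $K/\QQ(t)$ are quotients of integral polynomials whose degrees and logarithmic heights are $O(T)$.

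For a $g$-dimensional abelian variety $A$ over $K$, let $h_i(A)$ be the height of its metrized Hodge sheaf. Let $s_i(A)$ be the same height computed over $K(A[12])$. Both are additive on products and bounded below in terms of $g$. We have
\begin{equation}\label{eq:cond}
h_i(A)=s_i(A)+\sum_\Gamma c_\Gamma(A)h_i(\Gamma),
\end{equation}
where $\Gamma$ runs over the prime divisors of $B$. Here $c_\Gamma(A)=0$ if $A$ has semi-abelian reduction at $\Gamma$, and $c_\Gamma(A)\ge1/[K(A[12]):K]$ otherwise.

By Zarhin's trick, $Z_A=(A\times A^\vee)^4$ has a principal polarization, and we choose one. Let $z_A$ be its moduli point in the Satake compactification, embedded by modular forms of a fixed weight $w_0$. Then
\begin{equation}\label{eq:mod}
h_i(z_A)=8w_0\,s_i(A)+O(\log(2+h(z_A))).
\end{equation}
Likewise $h_i(j(E))=12s_i(E)+O(\log(2+h(j(E))))$ for an elliptic curve $E$. These facts are proved in \cite[\S\S2--4]{Mo}. The height comparisons there use only nefness, so they apply to each $h_i$.

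For a tuple $x=(x_0,\dots,x_d)$ of positive numbers, put $V(x)=e\,x_0\cdots x_d$. Let $\cA(x)$ be the set of isomorphism classes of $g$-dimensional $A$ with $h_i(A)\le x_iT$ for all $i$. Here $T$ is a parameter tending to infinity, and implied constants never depend on $T$ or $A$. A set depending on $T$ has \emph{exponent at most} $\lambda$ if it has at most $\exp((\lambda+o(1))T^n)$ elements. It is \emph{negligible} if this holds with $\lambda=0$.

\subsection{Equations of divisors}
Let $P_0\in\ZZ[t]$ be a non-zero multiple of $t_1$. Let $\cU\subset B$ be the inverse image of $\{P_0\ne0\}\subset\mathbb A^d_\ZZ$, and put $U=\cU_\QQ$. Since divisor class groups are finitely generated, we may choose $P_0$ so that:
\begin{itemize}
\item $\cU$ is finite \'etale over $\{P_0\ne0\}$, $\OO(\cU)$ is factorial, and $\OO(U)$ is free over $k[t,1/P_0]$;
\item after inverting the content of $P_0$, the ring $O_k$ is principal and the fibers of $B$ over it are integral;
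\item the map $B_\QQ\to(\PP^1)^{d-1}$ forgetting $t_i$ is smooth over the image of $U$.
\end{itemize}
A connected component $C$ of a complex fiber of the last map, over the image of $U$, is called a \emph{curve in direction} $i$. If $e_C$ is the degree of $t_i$ on $C$, then $\deg(L|_C)=e_Ch_i(L)$ for $L\in\Pic(B_\QQ)$. Divisors on $U$ are identified with their closures.

\begin{Lemma}\label{lem:eq}
Every prime divisor $\Gamma$ on $U$ has an equation $u_\Gamma\in\OO(\cU)$ with $h(u_\Gamma)=O(h(\Gamma))$. On $B_\QQ$ we have $\zeros(u_\Gamma)=\Gamma-E_\Gamma$, where $E_\Gamma$ is supported outside $U$ and has coefficients $O(h(\Gamma))$.
\end{Lemma}

\begin{proof}
Put $T=h(\Gamma)\ge1/e$. Since $\Gamma\le\pi^*\pi_*\Gamma$, the degree of $\Gamma$ is $O(T)$, and so is its class in the N\'eron--Severi group. Thus $\Gamma-E$ is algebraically trivial for some $E$ supported outside $U$ with coefficients $O(T)$.

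Let $C_i$ be the whole fiber in direction $i$ over a general tuple of roots of unity. The map $\Pic^0\to\operatorname{Alb}$ given by $D\mapsto\sum_i\operatorname{alb}(D\cdot C_i)$ is independent of these tuples. It is an isogeny because $\sum W_i$ is nef and big. The cycle $(\Gamma-E)\cdot C_i$ has $O(T)$ terms. The sum of their heights is $O(T)$, since those on $\Gamma$ lie over the roots of a specialization of $P_\Gamma$. By the Cauchy--Schwarz inequality, the image of $\Gamma-E$ has N\'eron--Tate norm $O(T)$. So the class of $\Gamma$ in the finitely generated group $\Pic(B_\QQ)$ is $O(T)$. This gives $E_\Gamma$, and gives $u=u_\Gamma$ up to $k^\times$.

Let $v$ be a place of $k$. If $v$ is finite, the values of $\log|u|$ at the components of the fiber over $v$ differ by $O(T)$. This is Izumi's inequality \cite{Rees} for the cone over $B$. If $v$ is infinite, $\log|u|$ differs from its mean by $O(T)$ in $L^1$ for the measure $\prod c_1(\overline W_i)$, by the Chern--Levine--Nirenberg inequality. By the product formula, the weighted sum over $v$ of these values and means is $O(T)$. After multiplying $u$ by an element of $k^\times$, they are all $O(T)$, and they vanish at the primes not dividing the content of $P_0$. This proves the lemma.
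\end{proof}

We fix the $u_\Gamma$, and put $\Delta_D=\prod_{\Gamma\subset D}u_\Gamma$ for a reduced divisor $D$ on $U$.

\subsection{The number of divisors}
Absolute values on a number field $F$ extend the usual ones on $\QQ$, and sums over places are weighted by the local degrees.

\begin{Lemma}\label{lem:box}
Suppose that an $r$-dimensional $F$-vector space has a norm $\Vert\cdot\Vert_v$ at each place, ultrametric for finite $v$, and that $\sum_v\log\Vert\xi\Vert_v\ge-\mu$ for all $\xi\ne0$. Let $r_v>0$ be almost all equal to $1$, and put $S=\max(0,\mu+\sum_v\log r_v)$. Then at most $\exp(rS+O(r[F:\QQ]))$ vectors satisfy $\Vert\xi\Vert_v\le r_v$ for all $v$.
\end{Lemma}

\begin{proof}
Cover each archimedean ball by sets of diameter $r_v\exp(-1-S/[F:\QQ])$. Two of our vectors which lie in the same set at every infinite place are equal.
\end{proof}

There are at most $Q^2\zeta(2)^{[F:\QQ]}$ integral ideals of norm at most $Q$, and this remains true if $F$ is a product of number fields. Together with the lemma, it shows that $F$ has $\exp(O(T[F:\QQ]))$ elements of absolute height at most $T$.

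Let $Y=\{y\in\CC^d\mid y_i^{p_i}=a_i\}$, with positive integers $p_i,a_i$. For $P\in\ZZ[t]$,
\begin{equation}\label{eq:norm}
\frac1{\#Y}\sum_{y\in Y}\log|P(y)|\le\log M(P)+\sum_i\frac{\deg_{t_i}P}{p_i}\log(1+a_i).
\end{equation}
For $d=1$ this follows from $|\alpha^p-a|\le(1+a)\max(1,|\alpha|)^p$, and the general case follows one variable at a time. Suppose that $P_0P_D$ has no zero on $Y$. The norm of $\Delta_D$ is $P_D$ times a unit of $\ZZ[t,1/P_0]$. Hence
\begin{equation}\label{eq:inter}
-\sum_{y}\sum_{v}\log|\Delta_D(y)|_v\le\sum_{y\in Y}\log|P_D(y)|.
\end{equation}
On the left, $y$ runs over the closed points of $\pi^{-1}(Y)$, and $v$ over the finite places of the residue field $F_y$ which do not divide $P_0(y)$.

\begin{Proposition}\label{prop:div}
The set of reduced divisors $D$ on $U$ with $h_i(D)\le x_iT$ for all $i$ has exponent at most $V(x)$.
\end{Proposition}

\begin{proof}
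Take $p_i=\lfloor x_iT\rfloor+1$. For each $D$ there are $a_i\le T^{O(1)}$ such that $P_0P_D$ has no zero on $Y$. At a negligible cost we fix the $a_i$ and the divisor $E=D-\zeros(\Delta_D)$ on $B_\QQ$.

On a curve $C$ in direction $i$ we have $\deg(E|_C)<e_Cp_i$. Treating the directions in turn, we see that a section of $\OO(E)$ is determined by its values on $\pi^{-1}(Y)$. In all, $O(T^d)$ places of the fields $F_y$ are infinite or divide $P_0(y)$. At each of them we fix $\log|\Delta_D(y)|_v$, exactly if $v$ is finite and up to $1$ otherwise. This costs a factor $\exp(O(T^d\log T))$. At the other places $\Delta_D(y)$ is integral. By Lemma~\ref{lem:box}, the product formula, \eqref{eq:inter} and \eqref{eq:norm}, at most $\exp(p_1\cdots p_d(ex_0T+O(\log T)))$ tuples of values remain.
\end{proof}

\subsection{Abelian varieties over a complex curve}\label{ss:hodge}
Let $Z$ be a polarized abelian scheme over a Zariski open set of a smooth projective complex curve $C$. Let $\mathfrak L$ be the Lie algebra bundle of its N\'eron model, with the Hodge metric. We recall the following facts; see \cite{Sch}, \cite[\S4]{De} and \cite{Ed}.
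\begin{enumerate}
\item[(H1)] The local sections of $\mathfrak L$ are the sections over the locus of good reduction which have locally bounded norm. For local sections $v_j$, the functions $\log\Vert v_j\Vert$ and $\log\Vert\bigwedge v_j\Vert$ are subharmonic.
\item[(H2)] For local frames $(v_j)$, the Riesz measures of $\log\Vert\bigwedge v_j\Vert$ define a measure $m_Z$ on $C$ of total mass $-\deg\mathfrak L$. Its atom at a point is the coefficient $c_\Gamma$ of \eqref{eq:cond}. This equals $\sum\theta_j$, where $\theta_j\in[0,1)$ and the $\exp(\pm2\pi\sqrt{-1}\,\theta_j)$ are the eigenvalues of the local monodromy.
\item[(H3)] If $Z$ has no constant part, then $H^0(C,\mathfrak L)=0$.
\item[(H4)] An isomorphism between the integral local systems of two abelian schemes comes from an isomorphism of abelian schemes as soon as it respects the Hodge structures at one point.
\item[(H5)] The degree of $\mathfrak L$ is constant in a holomorphic family in which the punctures remain distinct.
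\end{enumerate}

Suppose that $\theta_1,\dots,\theta_r\in(0,1)$ and that the $\exp(\pm2\pi\sqrt{-1}\,\theta_j)$ are the roots of a monic integral polynomial. Evaluating it at $1$ gives $\prod2\sin(\pi\theta_j)\ge1$. By concavity of $\log\sin$,
\begin{equation}\label{eq:age}
r/6\le\theta_1+\dots+\theta_r\le5r/6.
\end{equation}

\subsection{A stratification of the moduli space}\label{ss:strata}
Let $\ell\ge3$. Let $X^\circ$ be the moduli scheme over $\QQ$ of principally polarized abelian varieties of dimension $8g$ with level $\ell$ structure. The group $G=\operatorname{GSp}_{16g}(\ZZ/\ell\ZZ)$ acts on it. Choose a smooth projective toroidal compactification $X$ with normal crossing boundary \cite{FC}, and projective coordinates $\chi_i$ on $X$.

By noetherian induction we divide $X^\circ/G$ into finitely many smooth affine strata $\cQ$ with the following properties. The reduced inverse image $\cQ'\subset X^\circ$ is \'etale over $\cQ$. On every geometric component of $\cQ'$, each of the forms $\chi_i$ and $\chi_i-\chi_j$ vanishes identically or nowhere. We embed each $\cQ$ as a closed subvariety of an affine space.

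A holomorphic family of morphisms $f_u:C\setminus\Sigma_u\to\cQ$ is \emph{equisingular} if the finite sets $\Sigma_u$ have constant cardinality. Suppose that one member is the moduli map of a principally polarized abelian scheme. Then this scheme deforms, along any path, to abelian schemes with moduli maps $f_u$. Indeed, its $G$-torsor of level structures deforms, and the equivariant map to $\cQ'$ deforms by homotopy lifting. The monodromy and $\deg\mathfrak L$ are preserved.

\section{Bad reduction and isogenies}

Let $D_A$ be the reduced divisor on $U$ along which $A$ has bad reduction, and $D'_A$ the part where the reduction is not semi-abelian. Let $Q_A$ be the product of the primes lying under vertical prime divisors of $\cU$ of bad reduction.

\begin{Proposition}\label{prop:bad}
For $A\in\cA(x)$ and $0\le i\le d$,
\[
h_i(D'_A)\le6(h_i(A)-s_i(A)),\qquad h_i(D_A-D'_A)\le16s_i(A)+O(\log T).
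\]
In particular $h_i(D_A)\le16x_iT+O(\log T)$. Moreover $\log Q_A=O(T)$.
\end{Proposition}

\begin{proof}
By (H2) and \eqref{eq:age}, $c_\Gamma(A)\ge1/6$ for $\Gamma\subset D'_A$. This gives the first inequality. The vertical divisors where the reduction is not semi-abelian have total height $O(T)$ by \eqref{eq:cond}. At the other bad ones $z_A$ meets the boundary of the moduli space, so they have total height $O(h(z_A)+1)=O(T)$.

Fix a large even integer $N$. For a suitable $\kappa$, the powers $\vartheta_{a,b}^{2\kappa}$ of the theta constants with $a,b\in(N^{-1}\ZZ/\ZZ)^{8g}$ are modular forms of weight $\kappa$, permuted by the modular group. Let $\nu$ be the number of those which do not vanish at $Z_A$. By \cite{Pa}, $\nu\ge(N^2-1)^{8g}$. Their product at $Z_A$ is the value of the $\nu$-th elementary symmetric function $\Theta$, a modular form over $\QQ$ of level one and weight $\nu\kappa$.

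Let $\Gamma\subset D_A-D'_A$. The monodromy form $\mathbf q$ of $Z_A$ at $\Gamma$ is integral and positive semidefinite, of rank $r\ge8$. By its Fourier expansion, $\vartheta_{a,b}^{2\kappa}$ vanishes along $\Gamma$ to order at least $\kappa\min_{u\in\ZZ^{8g}}\mathbf q(a+u)$. Let $v_r$ be the volume of the unit $r$-ball, so that $v_r\le v_8=\pi^4/24$. For $\rho\le1$, the proportion of $a$ for which the minimum is at most $\rho$ is at most
\[
v_r\rho^{r/2}+O(1/N)\le v_8\rho^4+O(1/N).
\]
This is uniform in $\mathbf q$, because the determinant and the successive minima of a positive definite integral form are at least $1$. So the mean of the minimum over our $\nu$ characteristics is at least $\frac45v_8^{-1/4}-O(1/N)$. Since $\frac45v_8^{-1/4}>0.56$, we can fix $N$ so that this exceeds $1/2$.

Thus $\Theta(Z_A)$ is non-zero and vanishes to order at least $\nu\kappa/2$ along $D_A-D'_A$. Only finitely many forms $\Theta$ occur. Hence $\frac12h_i(D_A-D'_A)\le h_i(z_A)/w_0+O(1)$, and we conclude by \eqref{eq:mod}.
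\end{proof}

\begin{Lemma}\label{lem:covers}
Let $D$ be a reduced divisor on $U$ and $Q$ a positive integer, with $h(D)+\log Q=O(T)$. There are $\exp(O(T\log T))$ homomorphisms from $\operatorname{Gal}(\overline K/K)$ to a fixed finite group which are unramified on $\cU[1/Q]\setminus D$.
\end{Lemma}

\begin{proof}
By the Lefschetz theorem, the geometric fundamental group of $U\setminus D$ has $O(T)$ generators. Choose a closed point $b$ of $U\setminus D$ over an integral point of size $O(T)$. The arithmetic fundamental group is generated by the geometric one, the Galois group of $F_b$, and at most $e$ more elements. The restriction of a homomorphism to the Galois group of $F_b$ cuts out a number field of bounded degree and logarithmic discriminant $O(T\log T)$. There are $\exp(O(T\log T))$ such fields.
\end{proof}

The next proof is a quantitative form of a specialization argument of Serre \cite[\S10.6]{Se}.

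\begin{Proposition}\label{prop:isog}
Let $A\in\cA(x)$ and $K\subset K_1\subset K(A[3])$. If $A'$ is isogenous to $A$ over $K_1$, then there is such an isogeny of degree $T^{O(1)}$. In particular $s_i(A')=s_i(A)+O(\log T)$. The $K$-isogeny class of $A$ has $T^{O(1)}$ members, and each $h_i$ varies on it by $O(\log T)$.
\end{Proposition}

\begin{proof}
Let $\mathcal R$ be the $\ZZ_3$-algebra generated by $\operatorname{Gal}(\overline K/K_1)$ acting on the $3$-adic Tate module of $A$. The map to $(\mathcal R/3\mathcal R)^\times$ cuts out an extension of $K_1$. Its Galois closure $L$ over $\QQ(t)$ has bounded degree and is unramified outside $3Q_AP_0P_{D_A}$. Its constant field $k_L$ therefore has logarithmic discriminant $O(T)$.

We look for an integral point of logarithmic height $T^{O(1)}$ whose decomposition group is $\operatorname{Gal}(L/\QQ(t))$. Enlarge the branch locus by the denominators of $z_A$. Restrict to a line with coefficients $T^{O(1)}$ which is transversal to the projective branch locus. This preserves the geometric Galois group. The branch points remain distinct modulo the primes not dividing some integer $Q'$ with $\log Q'=T^{O(1)}$. We take $Q'$ divisible by $3Q_A$ and by all primes up to a large power of $T$. Let $q\nmid Q'$ split completely in $k_L$. The cover has good reduction at $q$ and genus $O(T)$, so by Weil's bound every class of the geometric Galois group is the Frobenius class of an $\mathbb F_q$-point.

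Any fixed number of such primes can be found with $\log q=T^{O(1)}$. Indeed, let $\psi$ be the minimal polynomial of a small integral generator of $k_L$, take a prime factor of $\psi(m\psi(0)Q')/\psi(0)$ for a bounded $m$, multiply $Q'$ by it, and repeat. Use one prime for each class, and apply the Chinese remainder theorem. The resulting decomposition group surjects onto $\operatorname{Gal}(k_L/\QQ)$ and meets every class of the geometric group. By Jordan's lemma it is the whole group.

Let $b$ be the point above this integral point on the normalization of $U$ in $K_1$. By Nakayama's lemma, the Galois group of $F_b$ generates $\mathcal R$. By the Tate conjecture \cite[Chapter VI]{FW}, $\operatorname{Hom}(A,A')$ and $\operatorname{Hom}(A_b,A'_b)$ have the same rank. Specialization has torsion-free cokernel, so they are equal. Now $F_b$ has bounded degree, and $A_b$ has stable height $T^{O(1)}$. By Masser and W\"ustholz \cite[Theorem II]{MW}, there is an $F_b$-isogeny $A_b\to A'_b$ of degree polynomial in this height. The remaining assertions follow by counting kernels and from the isogeny formula \cite[Proposition 3.2]{Mo}.
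\end{proof}

For $A\in\cA(x)$, let $f_A\in\cQ(K)$ be the point $z_A$ in the affine coordinates of its stratum. Put
\[
\Delta_A=\Delta_{D_A},\qquad \phi_A=(f_A,\Delta_A).
\]
Let $\Sigma_A$ be the reduced union of $D_A$ and the polar divisor of $f_A$ in $U$. Both $\phi_A$ and $\Sigma_A$ have height $O(T)$.

The point $f_A$ and the Galois action on $Z_A[3]$ determine $Z_A$ up to a bounded number of possibilities \cite[Lemma 5.1]{Mo}, and $Z_A$ determines the isogeny class of $A$. By Lemma~\ref{lem:covers} and Proposition~\ref{prop:isog}, \emph{the fibers of $A\mapsto\phi_A$ are uniformly negligible}.

\section{Deformations with prescribed jets}

\subsection{A parameter space}
Write $\Sigma_A=\Gamma_1+\dots+\Gamma_s$, and let $m_j\ge0$ be the order of the pole of $f_A$ along $\Gamma_j$. The coordinates of $f_A\prod u_{\Gamma_j}^{m_j}$ are sections of $\OO(E)$, where $E$ is supported outside $U$, has coefficients $O(T)$, and is independent of $A$. We express sections of $\OO(E)$ and $\OO(E_{\Gamma_j})$ in a basis of $\OO(U)$ over $k[t,1/P_0]$, clear the power of $P_0$, and use the coefficients of the resulting polynomials as coordinates.

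The \emph{type} of $A$ consists of the stratum $\cQ$, the $E_{\Gamma_j}$, the $m_j$, the set of $j$ with $\Gamma_j\subset D_A$, and the position and value of one non-zero coordinate of each $u_{\Gamma_j}$. By Lemma~\ref{lem:eq}, there are $\exp(O(T\log T))$ types.

For a given type, let $\cM$ be the complex algebraic set of tuples $(u_1,\dots,u_s,\mathbf f)$ of the following kind. Each $u_j$ is a section of $\OO(E_{\Gamma_j})$ with the prescribed coordinate, $\mathbf f$ is a tuple of sections of $\OO(E)$, and $f=\mathbf f/\prod u_j^{m_j}$ satisfies the equations of $\cQ$. A point $w\in\cM$ gives $\phi_w=(f_w,\Delta_w)$, where $\Delta_w$ is the product of the $u_j$ with $\Gamma_j\subset D_A$.

The set $\cM$ is defined by equations of degree $O(T)$ in $O(T^d)$ variables. By B\'ezout's theorem, the sum of the degrees of its components is $\exp(O(T^d\log T))$. Each $A$ of the given type defines a point $w_A\in\cM$ whose coordinates lie in $k$ and have height $O(T)$.

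The points $w_A$ lie in the open set $\cM^\circ$ where $\sum(\zeros(u_j)+E_{\Gamma_j})$ is reduced and has no component outside $U$, and $f$ has a pole along every component with $m_j>0$. On $\cM^\circ$ the map $w\mapsto\phi_w$ has finite fibers. If $C$ is a curve transversal to $\Sigma_A$ and meeting it only in $U$, the maps $f_w|_C$ form an equisingular family on a Zariski neighborhood of $w_A$.

\begin{Proposition}\label{prop:rigid}
The fibers of $A\mapsto D_A$ on $\cA(x)$ are uniformly negligible.
\end{Proposition}

\begin{proof}
Fix $D_A$ and the type. At a cost $\exp(O(T\log T))$, fix also a closed point $b\in U\setminus\Sigma_A$ over an integral point of size $O(T)$, and the value $f_A(b)$. Consider the subset of $\cM$ where $\Delta_w=\Delta_A$ and $f_w(b)=f_A(b)$. Let $C$ be a general complete intersection curve through $b$. For $w$ near $w_A$ in this subset, the deformation of $Z_A|_C$ has the same points of non-trivial monodromy, the same monodromy and the same fiber at $b$. By (H4), $f_w|_C=f_A|_C$. Hence $w_A$ is isolated in the subset, and B\'ezout's theorem gives the assertion.
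\end{proof}

\subsection{Concentration of curvature}
Fix an integer $g_0\ge1$ and put $\beta=6/g_0$. Let $\cA(x,g_0)$ be the set of $A\in\cA(x)$ all of whose simple factors over $\overline K$ have dimension at least $g_0$.

Let $Z$ be a principally polarized abelian scheme over an open curve, $b$ a point of the curve, $H=H_1(Z_b,\QQ)$, and $\Pi\subset\operatorname{GL}(H)$ the monodromy group. For $\Pi'\subset\Pi$ put $H_{\Pi'}=\sum_{\gamma\in\Pi'}(\gamma-1)H$. We consider the following property of $(Z,b)$.
\begin{enumerate}
\item[(P)] If $\Pi'$ is a non-trivial subgroup of $\Pi$ and $H_{\Pi'}$ is a Hodge substructure of $H$, then $\dim H_{\Pi'}\ge16g_0$.
\end{enumerate}
It holds for $Z_A$ at a very general point of a very general curve in any direction, if $A\in\cA(x,g_0)$. Indeed, $H_{\Pi'}$ is then the direct sum of eight non-zero subspaces, one in each factor of $(A\times A^\vee)^4$. The locus where a given flat subspace is a Hodge substructure is closed analytic. So if (P) holds somewhere in an irreducible equisingular family, it holds at a very general point of a very general member.

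\begin{Lemma}\label{lem:atom}
Let $Z_\nu$ be principally polarized abelian schemes over $C\setminus\Sigma_\nu$, with $\#\Sigma_\nu$ bounded and with non-trivial monodromy at each point of $\Sigma_\nu$. Suppose that their fibers and monodromy groups at a point $b$ are independent of $\nu$ and satisfy \textup{(P)}. If the distance from $b$ to $\Sigma_\nu$ tends to $0$, then every weak limit of the measures $m_{Z_\nu}$ has an atom of mass at least $8/\beta$ at $b$.
\end{Lemma}

\begin{proof}
We pass to subsequences freely. Rescale a local coordinate so that $b$ is at $0$ and the nearest point of $\Sigma_\nu$ is at $1$. The points of $\Sigma_\nu$ converge in $\PP^1$. Outside their limits the period maps converge, by the Schwarz lemma. The monodromy matrices stabilize, since the modular group acts properly. We obtain a limit $Z_\infty$ over an open set of $\PP^1$, with fiber $Z_b$ at $0$.

If $Z_\infty$ has trivial monodromy, it is constant. In that case consider a cluster, that is, the set of points of $\Sigma_\nu$ with a given finite limit. The monodromy around it is trivial, so it has at least two points. Rescale so that it contains $0$ and has diameter $1$. On the annulus between the two scales, the period map is single-valued. In a bounded convex realization of the Siegel space, its mean over concentric circles is constant, and so tends to the period of $Z_b$. Hence a new limit $Z_\infty$ exists, is regular at $\infty$, and has fiber $Z_b$ there. The new clusters are smaller. After finitely many steps we reach a limit with non-trivial monodromy group $\Pi'\subset\Pi$ and with fiber $Z_b$ at $0$ or $\infty$.

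The space $H_{\Pi'}$ is the homology of the complement $Z'$ of the constant part of $Z_\infty$. By (P), $g'=\dim Z'\ge8g_0$. By (H3), the Lie algebra bundle of $Z'$ on $\PP^1$ has degree at most $-g'$. If $\theta_j$ are the exponents of $Z'$ at $\infty$, then (H2) and \eqref{eq:age} give
\[
m_{Z_\infty}(\CC)\ge\sum_{j=1}^{g'}(1-\theta_j)\ge g'/6\ge8/\beta.
\]

It remains to see that the limit $m$ of the rescaled measures satisfies $m\ge m_{Z_\infty}$ on $\CC$. The two measures agree away from the punctures. On a small disc around a puncture, choose a holomorphic frame $(v_{j,\nu})$ of the Lie algebra bundle of $Z_\nu$ which is orthonormal on the boundary. It exists by the factorization theorem of Wiener and Masani \cite{WM}. Then $\Vert v_{j,\nu}\Vert\le1$, and $\log\Vert\bigwedge v_{j,\nu}\Vert$ is the Green potential of $m_{Z_\nu}$. In the limit we get sections $v_j$ of norm at most $1$ such that $\log\Vert\bigwedge v_j\Vert$ is the Green potential of $m$. By (H1) they extend to the Lie algebra bundle of $Z_\infty$. So the atom of $m-m_{Z_\infty}$ is the order of vanishing of $\bigwedge v_j$, which is non-negative.
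\end{proof}

\subsection{Jets on a grid}
Fix $\eta>0$ and an integer $J\ge2$. Put $J_1=J$ and $J_i=1$ for $i>1$. For a small $\epsilon>0$ and a large integer $R$, put
\[
p=\lfloor\epsilon T\rfloor,\qquad\kappa_i=\lfloor(\beta x_i+\eta)/(J_i\epsilon)\rfloor\quad(1\le i\le d).
\]
A \emph{grid} consists of $R$ disjoint $p$-element subsets of $\CC$, called \emph{blocks}, for each $i$. For $I\subset\{1,\dots,R\}$, let $Y_{i,I}$ be the union of the corresponding blocks. We say that $A$ \emph{avoids} the grid if $P_0P_{\Sigma_A}$ has no zero on any product of blocks. For $\mathbf I=(I_1,\dots,I_d)$ with $\#I_i=\kappa_i$, let $j_{\mathbf I}\phi$ be the collection of derivatives $\partial^j\phi/\partial t_1^j$, $0\le j<J$, at the points above $\prod Y_{i,I_i}$.

Let $W\subset\cM$ be an irreducible closed set containing $w_A$ for some $A\in\cA(x,g_0)$ which avoids the grid. Let $w$ be a very general point of $W$. We identify the tangent space of $W$ at $w$ with the space $\cT$ of first variations of $\phi_w$.

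\begin{Lemma}\label{lem:curve}
The following holds uniformly in $W$ and the grid, if $\epsilon$ is small, $R$ is large in terms of $\epsilon$, and $T$ is large. Let $C$ be a very general curve in direction $i$. For a proportion at least $1-1/(2de)$ of the sets $I$ of size $\kappa_i$, every $\xi\in\cT$ whose restriction to $C$ vanishes to order $J_i$ above $Y_{i,I}$ vanishes on $C$.
\end{Lemma}

\begin{proof}
For any $I$, let $\Phi_I\subset W$ be the component through $w$ of the locus where $\phi|_C$ agrees with $\phi_w|_C$ to order $J_i$ above $Y_{i,I}$. By generic smoothness it is smooth at $w$, and its tangent space $\cT_I$ consists of the $\xi$ with the stated vanishing. Let $r_I$ be the rank of $\cT_I|_C$ over $\CC(C)$. We must show that $r_I=0$ for most $I$ of size $\kappa_i$.

Call $c\in C$ \emph{exceptional for} $I$ if $\phi_w$ does not map it to $\cQ\times\mathbb G_m$, or if the vectors $\xi(c)$, $\xi\in\cT_I$, span a space of dimension less than $r_I$. There are $O(T)$ such points, with a constant independent of $\epsilon$ and $R$. Call a point above a block $l\in I$ \emph{good for} $I$ if $r_{I\setminus l}=r_I$ and the point is not exceptional for $I\setminus l$. Let $g_C$ be the genus of $C$.

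\begin{Claim}
If $r=r_I>0$, the number $\nu$ of good points satisfies $J_i\nu\le\beta e_Cx_iT+g_C$.
\end{Claim}

Let $\cV\subset(C\cap U)\times\cQ\times\mathbb G_m$ be the closure of the union of the graphs of the $\phi_{w'}|_C$, $w'\in\Phi_I$. It has dimension $r+1$. Take a resolution of the normalization of $\cV$ which is an isomorphism over the smooth locus. Compactify it to a smooth projective $\widetilde{\cV}\to C$ with simple normal crossing boundary $\sum\partial_j$.

A very general $w'\in\Phi_I$ near $w$ gives a section $\sigma$ of $\widetilde{\cV}\to C$. Write $\sigma^*\partial_j=\sum_{a=1}^sm_{aj}\alpha_a$, where the $\alpha_a$ are the distinct points mapping to the boundary. The $m_{aj}$ are constant near $w'$. Let $\cN$ be the normal bundle of $\sigma$, and $\cN'$ the image in it of the logarithmic tangent bundle. The kernel of the map onto $\cN'$ is $T_C(-\sum\alpha_a)$, so
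\[
\deg\cN'=\deg\cN+s-\sum m_{aj}.
\]
The variations of $\sigma$ along $\Phi_I$ preserve the contact orders. They are therefore sections of $\cN'$, and they span it generically.

They also vanish to order $J_i$ at each good point $c$. To see this, let $c$ lie above the block $l$. Since $r_{I\setminus l}=r_I$, the family $\Phi_{I\setminus l}$ sweeps out the same variety $\cV$. The evaluation map of this family has maximal rank at $(w,c)$, so it maps a neighborhood onto a smooth branch of $\cV$. Thus $\widetilde{\cV}$ maps immersively to the ambient space at $\sigma(c)$, and the vanishing of the variations of $\phi$ implies that of the variations of $\sigma$. It follows that $\deg\cN'\ge rJ_i\nu$.

The space of sections has dimension at least $\deg\cN+r(1-g_C)$ at $\sigma$. Add $s$ moving points and impose the $\sum m_{aj}$ contact conditions. We obtain a space of dimension at least $\deg\cN'+r(1-g_C)$. Put $m=J_i\nu-g_C$, which we may assume positive, and prescribe the values of the section at $m$ very general points $b_1,\dots,b_m$. A family of positive dimension through $\sigma$ remains. We take an irreducible algebraic curve in it along which the moving points are distinct.

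This gives a non-constant equisingular family $(f_u,\Delta_u)$, and hence abelian schemes $Z_u$. Their fibers and monodromy groups at each $b_a$ are constant and satisfy (P). By (H5), the mass of $m_{Z_u}$ is $8e_Ch_i(A)$. The contact conditions fix the orders of $\Delta_u$ at the points of $C\setminus U$, so the $\Delta_u$ lie in one finite-dimensional vector space. The zeros of $\Delta_u$ in $C\cap U$ are exactly the points of non-trivial monodromy there, since this is true for $Z_A$.

If $\Delta_u$ were constant, then $f_u$ would be constant by (H4). So there is a sequence along which the norm of $\Delta_u$ tends to infinity. After normalization it converges to a non-zero function. This function vanishes at every $b_a$, because the values $\Delta_u(b_a)$ are fixed. By Hurwitz's theorem, zeros of $\Delta_u$ approach every $b_a$. Lemma~\ref{lem:atom} now gives $8m/\beta\le8e_Cx_iT$, which is the claim.

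\medskip
Put $\kappa'=\lceil(\beta x_i+\eta/2)/(J_i\epsilon)\rceil$, and order the blocks at random. The ranks attached to the initial segments are non-increasing and bounded. So there is $\kappa$ with $\kappa'<\kappa\le\kappa_i$ at which the rank drops with probability $O(1/(\kappa_i-\kappa'))$. Given the first $\kappa-1$ blocks, the expected proportion of exceptional points above the next block is $O(T/((R-\kappa)p))$. By symmetry, for a random $I$ of size $\kappa$, the expected proportion of points above $Y_{i,I}$ which are not good is
\[
O\bigl(1/(\kappa_i-\kappa')\bigr)+O\bigl(1/((R-\kappa)\epsilon)\bigr).
\]
We can make this arbitrarily small. There are $e_C\kappa p$ points above $Y_{i,I}$, and $J_i\kappa p\ge(\beta x_i+\eta/2-o(1))T$. So by the claim, if $r_I>0$, the proportion which are not good is bounded below in terms of $\eta$ and $\beta x_i$. Markov's inequality shows that $r_I>0$ has probability at most $1/(2de)$. The same then holds for the larger size $\kappa_i$.
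\end{proof}

\begin{Lemma}\label{lem:grid}
Fix $\epsilon$ as in Lemma~\ref{lem:curve}, and let $\delta>0$. If $R$ and then $T$ are large, there is an $\mathbf I$ such that the general fiber of $j_{\mathbf I}$ on $W$ has dimension at most $\delta T^d$.
\end{Lemma}

\begin{proof}
Using the basis of $\OO(U)$ and clearing denominators, regard $\cT$ as a space of tuples of polynomials of degree $O(T)$. Choose the $I_i$ independently at random. With probability at least $1/2$, each $I_i$ satisfies Lemma~\ref{lem:curve} for all the components over a very general line in direction $i$. Assume this.

Let $\rho_i=O(T)$ be the dimension of the restriction of $\cT$ to such a line. The map taking jets at $Y_{i,I_i}$ has a non-zero minor $\Psi_i$ of size $\rho_i$. It is a polynomial of degree $O(T^2)$ in the other variables, and depends only on $I_i$. On any line in direction $i$, the kernel of the jet map on the restriction of $\cT$ has dimension at most the multiplicity of $\Psi_i$ at that line.

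Let $\cT_0$ be the kernel of $j_{\mathbf I}$ on $\cT$. For $i\ge1$, let $\cT_i$ be its subspace vanishing on $\CC^i\times\prod_{j>i}Y_{j,I_j}$, so that $\cT_d=0$. Choose $O(T^{i-1})$ general points $a\in\CC^{i-1}$ whose values determine polynomials of our degree. Then
\[
\dim\cT_{i-1}/\cT_i\le\sum_a\ \sum_{y\in\prod_{j>i}Y_{j,I_j}}\operatorname{mult}_y\Psi_i(a,\cdot).
\]
On a product of sets of size $Rp$, the mean multiplicity of a non-zero polynomial is at most its degree divided by $Rp$ \cite{DKSS}. So the mean of the right side over $I_{i+1},\dots,I_d$ is $O(T^d/(R\epsilon))$. Thus $\dim\cT_0\le\delta T^d$ for some $\mathbf I$ if $R$ is large.
\end{proof}

\begin{Proposition}\label{prop:geom}
Given $\ell$, $\eta$ and $J$, there are $\epsilon$ and $R$ with the following property for large $T$. If all members of $S\subset\cA(x,g_0)$ avoid a given grid, then
\[
\#S\le\exp(\eta T^n)\cdot\max_{\mathbf I}\#\{j_{\mathbf I}\phi_A\mid A\in S\}.
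\]
\end{Proposition}

\begin{proof}
Up to negligible factors we may fix the type and count the points $w_A$. Adjoin the jets on the whole grid as new coordinates on $\cM$. The maps $j_{\mathbf I}$ become linear, and the bounds for the dimension and degree of $\cM$ keep their form. Put $c=\lceil\delta T^d\rceil$.

Let $W$ be an irreducible closed set containing some of the points, and choose $j=j_{\mathbf I}$ by Lemma~\ref{lem:grid}. A fiber of $j|_W$ of dimension less than $2c$ contains at most $\deg(W)\exp(O(cT))$ of the points, since each original coordinate takes $\exp(O(T))$ values. This last constant is independent of $\delta$ and $R$.

The remaining points lie in finitely many fibers of dimension at least $2c$. A general affine subspace $\Lambda$ of codimension $2c$ meets all these fibers. So the remaining points lie in
\[
W\cap j^{-1}\bigl(\overline{j(W\cap\Lambda)}\bigr),
\]
which has degree at most $\deg(W)^2$. Each component $W'$ of this set satisfies
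\[
\dim j(W')\le\dim W-2c\le\dim j(W)-c.
\]

Start with the components of $\cM$ and repeat this procedure. The sum $\sum_{\mathbf I}\dim j_{\mathbf I}(W)$ is $O(T^d)$ and falls by at least $c$ at each step. So the number of steps is bounded independently of $T$, and the total degree of all the sets which occur is $\exp(O(T^d\log T))$. Taking $\delta$ small gives the assertion.
\end{proof}

\section{The number of jets}

At every place, give the tangent bundle of $X$ the norm induced by the standard norm on the tangent bundle of projective space.

\begin{Lemma}\label{lem:tangent}
There is a constant $C_0$ independent of $\ell$ with the following property. Let $\tilde y\in X^\circ(F)$ have image $z$ in the Satake compactification, of absolute height $h(z)$. Then every non-zero $F$-rational tangent vector $\xi$ at $\tilde y$ satisfies
\[
\frac1{[F:\QQ]}\sum_v\log\Vert\xi\Vert_v\ge-\frac{C_0}{\ell}h(z)-O_\ell(1).
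\]
\end{Lemma}

\begin{proof}
Let $\partial$ be the boundary of $X$. The bundle $\Omega_X(\log\partial)$ is the symmetric square of the Hodge bundle \cite{FC}, and is therefore nef. On $X^\circ$, any height is $O_\ell(h(z)+1)$. So for norms on $T_X(-\log\partial)$, the left side is at least $-h(z)/\ell-O_\ell(1)$. Since $T_X(-\partial)\subset T_X(-\log\partial)$, passing to $T_X$ loses at most the height $h_\partial(\tilde y)+O_\ell(1)$. The cusp forms of level one and of a suitable fixed weight have no common zero on $X^\circ$, and they vanish to order at least $\ell$ along $\partial$. Hence $\ell h_\partial(\tilde y)\le O(h(z))+O_\ell(1)$.
\end{proof}

Fix $\epsilon>0$ and let $p=\lfloor\epsilon T\rfloor$. For a tuple $a$ of integers in $[1,T^{2n}]$, put $Y(a)=\{y\mid y_i^p=a_i\}$. For $A\in\cA(x)$, let $\Lambda\in\ZZ[t]$ be the primitive squarefree polynomial with the same complex zeros as $P_0P_{\Sigma_A}$. Let $\rho\ne0$ be the resultant of $\Lambda$ and $\partial\Lambda/\partial t_1$ with respect to $t_1$. Let $N_0$ be the product of $(e\#G)!$ and the content of $P_0$.

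For a closed point $y$ of $\pi^{-1}(Y(a))$, put $\Lambda_y(z)=\Lambda(y_1+z,y_2,\dots,y_d)$. Divide the ideal $(\Lambda_y(0))$ of $F_y$ by the content of $\Lambda_y$, and let $\fq_y$ be the part of the quotient supported at the primes dividing $N_0\rho(y)P_0(y)$. We call $a$ \emph{suitable for} $A$ if:
\begin{enumerate}
\item[(i)] $\Lambda$, $\rho$ and the denominators of $\phi_A$ and $z_A$ have no zero on $Y(a)$;
\item[(ii)] at every infinite place, the roots of every $\Lambda_y$ have absolute value at least $T^{-3n}$;
\item[(iii)] $\sum_y\log N(\fq_y)\le T^{n-1/2}$.
\end{enumerate}

\begin{Lemma}\label{lem:suit}
A proportion $1-o(1)$ of the tuples $a$ are suitable for $A$, uniformly in $A$.
\end{Lemma}

\begin{proof}
Condition (i) excludes the zeros of a non-zero polynomial in $a$ of degree $O(T^d)$. Now fix $a_2,\dots,a_d$. As $(y_2,\dots,y_d)$ varies, the polynomials $\Lambda(\cdot,y_2,\dots,y_d)$ have $O(T^d)$ roots $\alpha$ in all. Each of them violates (ii) for at most one $a_1$.

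Let $\mathcal E$ be the set of rational primes dividing $N_0$ or the norm of $\rho(y_2,\dots,y_d)$. It does not depend on $a_1$ and has $O(T^n)$ elements. At a place outside $\mathcal E$, the reduction of $\Lambda_y$ is non-zero and squarefree, so that $\fq_y$ divides $P_0(y)$ there. By \eqref{eq:norm}, these places contribute $O(T^d)$ to (iii).

A prime $q\in\mathcal E$ contributes at most $e\sum_\alpha\log^+|a_1-\alpha^p|_q^{-1}$. Under (i), each term is $O(T^n)$. For $j\ge0$, the proportion of $a_1$ with $|a_1-\alpha^p|_q<q^{-j}$ is at most $q^{-j-1}+O(T^{-2n})$. So the mean contribution of $\mathcal E$ is
\[
O(T^d)\sum_{q\in\mathcal E}\Bigl(\frac{\log q}{q-1}+O(T^{-n})\Bigr)=O(T^d\log T).
\]
Markov's inequality gives (iii).
\end{proof}

\begin{Proposition}\label{prop:arith}
Given $\eta>0$, there are $\ell$ and $J$ such that the following holds for every $\epsilon$ and all large $T$. Fix $a$, and let $A$ run over the members of $\cA(x)$ for which $a$ is suitable. Then the collection of derivatives $\partial^j\phi_A/\partial t_1^j$, $0\le j<J$, on $\pi^{-1}(Y(a))$ takes at most $\exp(ep^dJ(16x_0+\eta)T)$ values.
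\end{Proposition}

\begin{proof}
Note that $\sum_y[F_y:\QQ]=ep^d$ and that the heights of the $y_i$ tend to $0$. By (i), $z_A(y)$ has height at most $C_1T$ with $C_1$ independent of $\ell$, and $\phi_A(y)$ has height $O_\ell(T)$. We fix the stratum and all the values $\phi_A(y)$. This costs $\exp(C_\ell\,ep^dT)$, with $C_\ell$ independent of $J$ and $\epsilon$. By (iii), we may also fix the $\fq_y$ at a negligible cost.

For each $y$ choose $\tilde y\in\cQ'$ above $f_A(y)$. On the curve in direction $1$ through $y$, use the coordinate $z=t_1-y_1$. Write
\[
\Delta_A/\Delta_A(y)=1+c_1z+c_2z^2+\cdots,
\]
and let $\gamma(z)$ be the lift of $f_A$ to $\cQ'$ with $\gamma(0)=\tilde y$. The function $\Delta_A$ and the ratios of the non-zero coordinates of $\gamma$ are algebraic functions of $z$ of degree at most $e\#G$. By \S\ref{ss:strata}, they have no zeros, poles or branch points outside the roots of $\Lambda_y$. At a place $v$ we expand $\gamma$ in the affine chart given by a coordinate of maximal absolute value at $\tilde y$. There are three cases.

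\smallskip
(a) \emph{$v$ is infinite.} Our functions are holomorphic and zero-free on $|z|<T^{-3n}$, and the non-constant ones take each value $O(T)$ times. By Bloch's theorem applied to their logarithms, their logarithmic derivatives are $T^{O(1)}$ on half of this disc. Hence the $c_j$ and the coefficients of $\gamma$ are $T^{O(1)}$ for $j<J$.

\smallskip
(b) \emph{$v$ divides $N_0\fq_y$, or $v$ is finite and $\Lambda_y$ has no root in $|z|_v<1$.} There is no root in $|z|_v<|\fq_y|_v$. By Dwork and Robba \cite{DR}, an algebraic function of bounded degree without singularities on an open disc converges on the disc of $\omega_v$ times the radius. Here $\omega_v>0$ depends only on the degree and the residue characteristic, and $\omega_v=1$ if $v\nmid N_0$. Having no zeros, our functions have constant absolute value on that disc. So $c_j$ and the $j$-th coefficients of $\gamma$ are bounded by $(\omega_v|\fq_y|_v)^{-j}$.

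\smallskip
(c) \emph{$v$ is any other finite place.} Then $v\nmid N_0\rho(y)P_0(y)$, and $\Lambda_y$ has a single simple root $\alpha$ in $|z|_v<1$. This disc lifts to $\cU$. The branching of $\gamma$ is tame, so $\gamma$ is a meromorphic function of $s$ on $|s|_v<1$, where $s^{\#G}=z-\alpha$ \cite[\S6.3]{Be}. A ratio of two non-zero coordinates is $s^m$ times a function of constant absolute value. If $m>0$, it omits the value $1$ by \S\ref{ss:strata}, and so has absolute value less than $1$ everywhere. It follows that all the affine coordinates of $\gamma$ are bounded by $1$ on the $s$-disc.

If $\Delta_A$ does not vanish at $\alpha$, then $\gamma$ is unramified there, and the $c_j$ and the coefficients of $\gamma$ are integral. Otherwise we call $v$ \emph{singular}. At a singular place,
\begin{equation}\label{eq:local}
\frac{\Delta_A}{\Delta_A(y)}=\Bigl(1-\frac z\alpha\Bigr)u(z),\qquad
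\gamma(z)=\sum_{m=0}^{\#G-1}\Bigl(1-\frac z\alpha\Bigr)^{m/\#G}\gamma_m(z),
\end{equation}
where $u$ and the $\gamma_m$ have integral coefficients and $u(0)=1$. In particular $|c_j|_v\le|\alpha|_v^{-1}\le|\Delta_A(y)|_v^{-1}$. A finite place not dividing $N_0\fq_y$ is singular exactly when $|c_1|_v>1$.

\smallskip
We apply Lemma~\ref{lem:box} to each $c_j$. By \eqref{eq:inter}, \eqref{eq:norm} and Proposition~\ref{prop:bad}, there are at most
\begin{equation}\label{eq:cost}
\exp\bigl((J-1)ep^d(16x_0+o(1))T\bigr)
\end{equation}
possibilities for $c_1,\dots,c_{J-1}$ at all the points $y$. We fix them, and so fix the singular places.

The number of singular places is $O(T^n/\log T)$. Indeed, $O(T^{d+1/2})$ places have residue characteristic at most $\sqrt T$, and the number of the other singular places is bounded by \eqref{eq:inter}. At each place of $F_y(\tilde y)$ above a singular place, multiplying $s$ by a fixed primitive $\#G$-th root of unity transforms $\gamma$ into $\tau\gamma$ for some $\tau\in G$. We fix all these elements $\tau$ at a negligible cost.

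Suppose now that $A$ and $A'$ share all the data fixed so far, and that $\gamma\equiv\gamma'$ modulo $z^j$ at $y$, where $1\le j<J$. The difference of the $j$-th coefficients is an $F_y$-rational vector $\xi$ in $T_{f_A(y)}\cQ\subset T_{\tilde y}X$.

\begin{Claim}
$\Vert\xi\Vert_v\le1$ at every place above a singular place.
\end{Claim}

We have $\tau^l\gamma\equiv\tau^l\gamma'$ modulo $z^j$ for every $l$. Fourier inversion shows that each summand in \eqref{eq:local} is congruent to the corresponding summand for $A'$. That is,
\[
\gamma_m\equiv\psi^{m/\#G}\gamma'_m\pmod{z^j},\qquad\psi=\frac{1-z/\alpha'}{1-z/\alpha}.
\]
Since $c_1,\dots,c_{J-1}$ agree, $\psi\equiv u/u'$ modulo $z^J$. As $\#G$ is a unit, $\psi^{m/\#G}$ has integral coefficients in degrees less than $J$. The coefficient of $z^j$ in the difference of the $m$-th summands equals that in $\gamma_m-\psi^{m/\#G}\gamma'_m$, and so it is integral. This proves the claim.

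\medskip
At the other places $\xi$ satisfies the bounds found in (a), (b) and (c). We apply Lemmas~\ref{lem:box} and~\ref{lem:tangent} over $F_y$, taking at each place the maximum of the norms above it. Given the lower coefficients, the number of possibilities for the $j$-th coefficients of $f_A$ at all $y$ is at most
\[
\exp\bigl(ep^d\,(C_0C_1\dim X/\ell+o(1))\,T\bigr).
\]
Choose $\ell$ with $C_0C_1\dim X/\ell<\eta/3$, and then $J\ge2$ with $C_\ell<J\eta/3$. Together with \eqref{eq:cost}, this gives the proposition.
\end{proof}

\section{The growth rate}

\begin{Theorem}\label{thm:g0}
The set $\cA(x,g_0)$ has exponent at most $16(6/g_0)^dV(x)$.
\end{Theorem}

\begin{proof}
Given $\eta$, choose $\ell$ and $J$ by Proposition~\ref{prop:arith}, and then $\epsilon$ and $R$ by Proposition~\ref{prop:geom}. Choose $Rd$ integers $a_{i,l}\in[1,T^{2n}]$ at random, and take as blocks the sets of their $p$-th roots. For each $A$, with probability $1-o(1)$ these integers are distinct and all the $R^d$ tuples formed from them are suitable (Lemma~\ref{lem:suit}). So one grid has this property for at least half of the members of $\cA(x,g_0)$. Each $j_{\mathbf I}$ involves $\prod\kappa_i$ products of blocks. The two propositions show that the exponent is at most
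\[
\eta+e(16x_0+\eta)\prod_{i=1}^d(\beta x_i+\eta).
\]
Now let $\eta$ tend to $0$.
\end{proof}

In what follows we divide heights into intervals of length $\eta T$ and let $\eta\to0$. This allows us to treat them as fixed multiples of $T$ when computing exponents. Note that $V(x')+V(x'')\le V(x'+x'')$.

\begin{Proposition}\label{prop:ell}
The set of $K$-simple $A\in\cA(x)$ with an elliptic factor over $\overline K$ has exponent at most $(4^n+6^n)V(x)$.
\end{Proposition}

\begin{proof}
By Proposition~\ref{prop:rigid}, it is enough to count the divisors $D_A$. Let $K_1$ be the field of definition of the endomorphisms of $A$. It lies in $K(A[3])$ \cite{Si}. It is unramified on $U\setminus D'_A$, because inertia there acts unipotently and with finite order on the endomorphisms. Over $K_1$, $A$ is isogenous to $(E_1\times\dots\times E_r)^m$, where the $E_l$ are pairwise non-isogenous elliptic curves whose isogeny classes are conjugate over $K$. By Proposition~\ref{prop:isog},
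\begin{equation}\label{eq:j}
m\sum_lh_i(j(E_l))=12s_i(A)+O(\log T).
\end{equation}
Every prime above $D_A-D'_A$ is a pole of some $j(E_l)$. If the $j(E_l)$ are constant or $m\ge2$, then \eqref{eq:j} and Proposition~\ref{prop:bad} give $h_i(D_A)\le6x_iT+O(\log T)$. By Proposition~\ref{prop:div}, these cases have exponent at most $6^nV(x)$.

Suppose that $m=1$ and the $j(E_l)$ are not constant. We may take the $E_l$ to be the $g$ elliptic subcurves of $A_{\overline K}$. They are the conjugates of a curve $E$ defined over a subfield $K_2\subset K_1$ of degree $g$ over $K$. Put $j=j(E)$, and write $s_i(A)=x'_iT$ and $h_i(A)-s_i(A)=x''_iT$.

Let $D_4$ and $D_6$ be the reduced images in $U$ of the zeros of $j$ and of $j-1728$, with the components of $D'_A$ removed. At the zeros which remain, $E$ has good reduction, so their orders are divisible by $3$ and by $2$ respectively. Thus
\[
h_i(D_4)\le4x'_iT+O(\log T),\quad h_i(D_6)\le6x'_iT+O(\log T),\quad h_i(D'_A)\le6x''_iT.
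\]
By Proposition~\ref{prop:div}, the triples $(D_4,D_6,D'_A)$ have exponent at most
\[
(4^n+6^n)V(x')+6^nV(x'')\le(4^n+6^n)V(x).
\]
Given the triple, the choices of $Q_A$ and $K_2$ are negligible by Lemma~\ref{lem:covers}. On the normalization of $B_\QQ$ in $K_2$, the divisor of $j/(j-1728)$ is supported on $O(T)$ known primes and has coefficients $O(T)$. It determines this function up to a constant of height $O(T)$. So the choices of $j$ are negligible. Finally, $j$ and $D'_A$ determine $D_A$.
\end{proof}

\begin{Theorem}\label{thm:main}
Let $K$ be a finitely generated field over $\QQ$ of transcendence degree $d\ge1$, and let $g\ge1$. For every $x$,
\[
\log\#\cA(x)\sim(4^{d+1}+6^{d+1})\,e\,x_0\cdots x_d\,T^{d+1}.
\]
For the standard polarization,
\[
\log N_g(c)\sim\frac{4^{d+1}+6^{d+1}}{e^d}\Bigl(\frac c{d+1}\Bigr)^{d+1}.
\]
\end{Theorem}

\begin{proof}
We have $16\cdot3^d<4^n+6^n$ for $d\ge1$. So by Theorem~\ref{thm:g0} with $g_0=2$ and Proposition~\ref{prop:ell}, the $K$-simple members of $\cA(x)$ have exponent at most $(4^n+6^n)V(x)$, in every dimension. Any $A\in\cA(x)$ is isogenous to a product of at most $g$ simple varieties $A_l$. By Proposition~\ref{prop:isog}, $\sum_lh_i(A_l)\le x_iT+O(\log T)$, and the $A_l$ determine $A$ up to $T^{O(1)}$ choices. The superadditivity of $V$ gives the upper bound.

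For the lower bound, choose a basis $\omega_1=1,\dots,\omega_e$ of $K/\QQ(t)$ which is integral over $\ZZ[t]$. Let $a=\sum a_l\omega_l$, where the $a_l\in\ZZ[t]$ have degree at most $4x_iT$ in $t_i$ and coefficients bounded by $\exp(4x_0T)$. Choose $b$ in the same way with $6$ in place of $4$. There are $\exp(((4^n+6^n)V(x)+o(1))T^n)$ such pairs, and almost all of them define an elliptic curve
\[
E:\ v^2=u^3+au+b.
\]
This equation is integral over $\mathbb A^d_\ZZ$. It becomes integral along $t_i=\infty$ after a scaling by a power of $t_i$ with exponent $x_iT+O(1)$. The norm of $du/v$ is at least a constant times $\max(|a|^{1/4},|b|^{1/6})^{-1}$. Hence $h_i(E)\le x_iT+O(1)$ for all $i$.

By the theorems of Bertini and B\'ezout, the $a$ whose divisor on $U$ is singular lie in a hypersurface of degree $T^{O(1)}$. So almost all $a$ have reduced divisor on $U$. If two pairs with this property give isomorphic curves, they are of the form $(a,b)$ and $(\lambda^4a,\lambda^6b)$, where $\lambda\in\OO(U)^\times$ has height $O(T)$. There are only $\exp(O(T))$ such $\lambda$. This proves the lower bound for $g=1$, after decreasing $x$ slightly. In general, take $E\times E_0^{g-1}$ with $E_0$ fixed. This product determines the isogeny class of $E$, so Proposition~\ref{prop:isog} gives the same bound.

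For the second formula put $T=c$, and cover the simplex $\sum x_i\le1/e$ by finitely many small boxes. The maximum of $V$ on this simplex is $e(ne)^{-n}=e^{-d}n^{-n}$.
\end{proof}

\begin{Corollary}\label{cor:fine}
Let $d\ge1$, and let $\overline B$ be any generically smooth, strictly fine polarization of $K$. There are positive constants $C_1,C_2$, depending only on $\overline B$, such that for every $g\ge1$,
\[
C_1\le\liminf_{c\to\infty}\frac{\log N_g(c)}{c^{d+1}}\le\limsup_{c\to\infty}\frac{\log N_g(c)}{c^{d+1}}\le C_2.
\]
\end{Corollary}

\begin{proof}
Say that one polarization dominates another if, on a common model, a constant multiple of its height bounds the other height on all points of projective spaces and on all but finitely many prime divisors. This is the case if the differences of suitable positive multiples of their line bundles are $\QQ$-effective, as in \cite[\S1.10]{Mo}. So a big polarization dominates every other.

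For a standard polarization, $\sum\overline H_i$ is big. Since $\overline W_i^2$ is numerically trivial, expansion gives $(\sum\overline H_i)^d\le d\cdot d!\prod\overline H_i$ on points and on effective divisors. So a standard polarization also dominates every other. By definition, a strictly fine polarization dominates a standard one after a finite extension of $K$. By the projection formula, $\overline B$ and a standard polarization of $K$ therefore dominate each other.

At each of the finitely many excluded divisors $\Gamma$, the number $c_\Gamma(A)$ is bounded in terms of $g$ and $\Gamma$. Indeed, the trace maps the Lie algebra of the N\'eron model over $K(A[12])$ into that over $K$. So $c_\Gamma(A)$ is at most $g$ times the valuation of the different of this extension, which has bounded degree.

The formulas \eqref{eq:cond} and \eqref{eq:mod} hold for $\overline B$ as well. They show that each of $h(A)$ and $h^{\overline B}_{\rm Fal}(A)$ is at most a constant multiple of the other plus $O_g(1)$, the multiple being independent of $g$. Now apply Theorem~\ref{thm:main}.
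\end{proof}

\begin{Remark}
We have not shown that the limit in Corollary~\ref{cor:fine} exists for an arbitrary polarization. If all the $\overline H_i$ equal one nef and big $\overline H$, Weierstrass equations suggest the value $(4^n+6^n)/(n!\,\adeg(\overline H^n)^d)$ for every $g$. Our upper bound uses the splitting of the standard height into one arithmetic and $d$ geometric parts, and does not decide this.
\end{Remark}

\end{document}
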